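\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem,natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Reserves without a Common Scale]{Reserves without a Common Scale: An Arrow Theorem for Admissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study admissions under several criteria that share no common scale. The theory of reserve systems starts from a division of seats among criteria. We prove that such a division is forced. Suppose a rule for filling $q$ seats is non-wasteful and substitutable, respects unanimous comparisons, and does not depend on the units in which each criterion is scored. Then each criterion has a fixed number of seats, and no rejected applicant ever outscores a seat's holder on that seat's criterion. The result holds for any number of criteria and any population of at least $q+2$ students, a sharp bound; for $q=1$ it is Arrow's theorem. In matching markets where each school evaluates only its own applicants, the corresponding axioms and strategy-proofness force deferred acceptance with reserves. A fractional version extends the random dictatorship theorem to many seats. Two further axioms characterize the rules that fill seats in a fixed precedence order.
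\end{abstract}

\maketitle

\section{Introduction}

Schools often judge applicants by several criteria, such as grades, an interview, economic need, or a lottery. These criteria disagree, and there is often no accepted rate of exchange between them.

A common response is to divide the seats. Chilean schools operate academic-excellence and disadvantaged reserves with different priorities \citep{correa,diy}. Several Japanese prefectures fill successive blocks of high-school seats under different criteria \citep{noda}. The theory of such systems takes the division as given. It assumes that each category has a quota, requires that each seat respect its own priority, and asks how students who qualify for several categories should be routed.

Must seats be divided at all? A school could instead add up ranks, standardize and average scores, take majority comparisons among the criteria, or let the share of each criterion vary with the strength of the pool. We show that no such departure from reserves is compatible with a few basic requirements.

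We ask that a school fill its seats (\emph{non-wastefulness}) and never reject an applicant who beats an admitted one on every criterion (\emph{unanimity}). We ask that its choice not depend on the origin and unit of each score (\emph{scale invariance}), and that an admitted applicant remain admitted when a competitor withdraws (\emph{substitutability}). None of these conditions mentions quotas or seat types, and none requires anonymity. Yet every rule that satisfies them is a reserve system (Theorem~\ref{thm:main}). There is a unique vector of quotas, the same for all pools, such that the admitted students can always be assigned to criteria within these quotas and with every priority respected. What remains for the designer is the choice of quotas and of routing.

With one seat, the theorem says that one criterion decides, which is Arrow's theorem. With several seats, a substitutable rule need not maximize any ranking of students, so Arrow's theorem does not apply, and power can be shared among criteria. Our result says that it can be shared only seat by seat.

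We then drop the assumption that schools have choice rules. Consider any mechanism under which admission to a school depends only on that school's applicants and on which of them are placed somewhere they prefer. If it is individually rational, non-wasteful, unanimous, scale invariant, and strategy-proof, then it is deferred acceptance (DA) with a reserve system at every school (Theorem~\ref{thm:mech}). If admission is by lottery and unanimity is imposed ex ante, the same structure appears with real-valued quotas (Theorem~\ref{thm:frac}).

Finally, we turn to routing. Suppose the rule uses only rankings and each admission rests on a single score. Then the school fills its seats one at a time, according to a fixed sequence of criteria (Theorem~\ref{thm:order}). Quotas, priority-respect, and a precedence order are thus all consequences of axioms that assume none of them.

\textbf{Related Literature.} Our starting point is \citet{diy}, who study overlapping reserves with different priorities. Given the quotas, they construct strategy-proof mechanisms that respect priorities and maximize reserve utilization. For two categories, they derive the reserve order from irrelevance conditions and consistent resolution of elementary conflicts. Quotas and category-specific priorities are also primitives in \citet{ks}, \citet{psuy}, \citet{delacretaz}, \citet{bek}, and \citet{noda}. To our knowledge, the necessity of this structure has not been established before. Our last theorem adapts two ideas of \citet{diy}, the irrelevance of unused eligibility and the use of elementary conflicts to reveal an order.

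Reserves were introduced to school choice by \citet{hyy} and axiomatized by \citet{ey} and \citet{sy}, in models with one priority ranking and given student types. \citet{cy} and \citet{ddy} study lexicographic choice rules. There the rankings rationalize a given rule, as in the decomposition of \citet{am}. Here the scores are inputs, and the quotas must be the same at every score profile.

For one seat, Theorem~\ref{thm:main} is the theorem of \citet{arrow} for strict social orders, in the cardinal form of \citet{sen}. The one-seat case of Theorem~\ref{thm:frac} is the random dictatorship theorem of \citet{pp} for an infinite set of alternatives; see also \citet{nandeibam}. We borrow Sen's rescaling argument and the use of Condorcet profiles from this literature. \citet{mt} and \citet{fey} consider set-valued social choice under different independence conditions and obtain dictatorships. Our axioms allow the seats to be split among criteria in any proportion.

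\section{Model}\label{sec:model}

\subsection{Setup}
There is a finite or infinite set $\I$ of potential students, a nonempty finite set $\T$ of \textbf{criteria}, and a school with capacity $q\ge1$. An \textbf{applicant} $a=(i,x)$ is a student $i\in\I$ together with a score vector $x\in\mathbb R^{\T}$. We write $a^t$ for her score on criterion $t$. Applicant $a$ \textbf{dominates} $b$, written $a\gg b$, if $a^t>b^t$ for every $t$. We use the same notation to compare applicants with score vectors.

A \textbf{pool} is a finite set of applicants in which no student appears twice. We consider two domains: all pools, and all \textbf{tie-free} pools, in which no two applicants have the same score on any criterion. Unless stated otherwise, our results hold on either domain.

\subsection{Choice Rules and Reserve Systems}
A \textbf{choice rule} $C$ selects a subset $C(A)$ of each pool $A$. The applicants in $A\setminus C(A)$ are rejected. A rule may depend on students' identities as well as on their scores.

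\begin{definition}\label{def:reserve}
A choice rule is a \textbf{reserve system} with quotas $r\in\mathbb Z_+^{\T}$, where $\sum_t r^t=q$, if for every pool $A$ there is a \textbf{routing} $\sigma:C(A)\to\T$ such that
\begin{enumerate}[label=(\roman*)]
\item $|\sigma^{-1}(t)|\le r^t$ for every $t\in\T$; and
\item $b^{\sigma(b)}\ge a^{\sigma(b)}$ for every $b\in C(A)$ and $a\in A\setminus C(A)$.
\end{enumerate}
\end{definition}

Condition (ii) is the usual priority-respect requirement. A soft reserve corresponds to a criterion that scores eligible students above ineligible ones. For such a criterion, (ii) lets an ineligible student hold the seat only if no eligible student is rejected.

The \textbf{precedence rule} with sequence $(t_1,\ldots,t_q)\in\T^q$ is defined on tie-free pools. For $\ell=1,\ldots,q$, it admits the remaining applicant with the highest score on $t_\ell$, if any applicant remains. It is a reserve system in which $r^t$ is the number of occurrences of $t$.

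\section{Desiderata for Choice Rules}\label{sec:axioms}

\begin{definition}
A choice rule $C$ is
\begin{enumerate}[label=(\roman*)]
\item \textbf{non-wasteful} if $|C(A)|=\min\{q,|A|\}$ for every pool $A$;
\item \textbf{unanimous} if $a\in A$, $b\in C(A)$, and $a\gg b$ imply $a\in C(A)$;
\item \textbf{substitutable} if $C(A)\cap A'\subseteq C(A')$ whenever $A'\subseteq A$;
\item \textbf{scale invariant} if the selected students are unchanged by every \textbf{rescaling}, which replaces each score $a^t$ by $\alpha^ta^t+\beta^t$ for some $\alpha^t>0$ and $\beta^t\in\mathbb R$.
\end{enumerate}
\end{definition}

Scale invariance holds for every rule that uses only rankings. It also allows cardinal information, such as standardized scores within the pool. Conditions (i) and (iii) imply \textbf{consistency}: if $C(A)\subseteq A'\subseteq A$, then $C(A')=C(A)$.

The next example shows why substitutability matters for incentives.

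\begin{example}\label{ex:composite}
School $s$ has one seat and two criteria. It maps each score affinely onto $[0,1]$ among the students who list it, and ranks them by a weighted average with weights $3/5$ and $2/5$. Students $i$, $j$, and $h$ have scores $(2,0)$, $(1,2)$, and $(0,1)$. If only $i$ and $j$ list $s$, their averages are $0.6$ and $0.4$. If $h$ also lists $s$, the three averages are $0.6$, $0.7$, and $0.2$. Thus $h$ reverses the comparison between the other two.

Let a second school $s'$ have one seat and rank $j$ above $h$. Student $i$ finds only $s$ acceptable, $j$ prefers $s$ to $s'$, and $h$ finds only $s'$ acceptable. Under DA with truthful reports, $j$ is rejected by $s$ and displaces $h$ from $s'$. If $h$ adds $s$ to the end of her list, $j$ gets $s$ and $h$ gets $s'$.
\end{example}

\section{The Necessity of Reserves}\label{sec:results}

\subsection{Choice Rules}

\begin{theorem}\label{thm:main}
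Suppose $|\I|\ge q+2$. A non-wasteful, substitutable, and scale invariant choice rule is unanimous if and only if it is a reserve system. Its quotas are unique.
\end{theorem}

The proof is in Appendix~\ref{app:main}. For each group of criteria, we consider the smallest number of admitted students who ever score at least as high as a rejected applicant on some criterion in the group. A rescaling argument shows that these numbers add up to at least $q$ for complementary groups. A Condorcet profile then shows that they are subadditive, so the numbers for single criteria add up to at least $q$. A replacement argument verifies Hall's condition for these numbers at every pool, which produces the routing.

Every quota vector can occur, as the precedence rules show. The theorem also limits what a school can reward. In a tie-free pool, the top $r^t$ applicants on criterion $t$ must be admitted. When these sets are disjoint, they fill the school, however poorly their members score on the other criteria. An applicant who just misses the cutoff on every criterion is then rejected.

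\begin{remark}
The population bound is sharp whenever $|\T|\ge2$. If $|\I|=q+1$, every non-wasteful rule is substitutable. Fix students $i,j$ and criteria $t_1,t_2$. From a pool of size $q+1$, reject a lowest scorer on $t_1$ if $i$ outscores $j$ on $t_1$, and a lowest scorer on $t_2$ otherwise, breaking ties by a fixed order. This rule is unanimous and scale invariant. At pools where $t_2$ reverses the common ranking of the other criteria, the first case requires $r^{t_2}=0$ and the second requires $r^{t_2}=q$.
\end{remark}

\begin{remark}\label{rem:scope}
A school can avoid reserves by putting its criteria on a common scale. Ranking students by a fixed weighted sum of raw scores, or of percentiles in a fixed reference population, satisfies every axiom except scale invariance. The theorem also uses the full range of score vectors. It makes no claim about rules defined only on a restricted domain, such as one with a fixed eligibility pattern.
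\end{remark}

\subsection{Mechanisms}

Let $\I$ be infinite, and let there be finitely many schools, at least two. School $s$ has capacity $q_s\ge1$ and criteria $\T_s$. A \textbf{market} is a finite set of students, each with a score vector at every school and a strict preference $P_i$ over the schools and the outside option $\varnothing$. A student \textbf{lists} $s$ if $s\mathrel{P_i}\varnothing$. A \textbf{mechanism} selects, for each market, a matching $\mu$ that respects capacities.

\begin{definition}
A mechanism is
\begin{enumerate}[label=(\roman*)]
\item \textbf{individually rational} if it never assigns a student to a school she does not list;
\item \textbf{non-wasteful} if $s\mathrel{P_i}\mu(i)$ implies that $s$ is full;
\item \textbf{unanimous} if $s\mathrel{P_i}\mu(i)$ implies that $i$ dominates, in scores at $s$, no student assigned to $s$;
\item \textbf{strategy-proof} if no student can obtain a preferred assignment by misreporting her preference;
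\item \textbf{local} if it assigns the same students to $s$ in any two markets in which the same students list $s$, their scores at $s$ agree up to rescaling, and the same students among them are assigned to schools they prefer to $s$.
\end{enumerate}
\end{definition}

Locality combines scale invariance with Arrow's independence condition. It permits a school to use the scores of everyone who lists it, including students who end up elsewhere. The mechanism in Example~\ref{ex:composite} satisfies every condition except strategy-proofness.

In the \textbf{DA mechanism based on} $(C_s)_s$, students propose in order of preference, and each school $s$ holds its choice from the students it already holds and its new proposers \citep{gs}.

\begin{theorem}\label{thm:mech}
A mechanism is individually rational, non-wasteful, unanimous, strategy-proof, and local if and only if it is the DA mechanism based on non-wasteful, substitutable, and scale invariant reserve systems.
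\end{theorem}

The proof is in Appendix~\ref{app:mech}. Each school therefore has quotas that are the same in all markets. Its students can always be routed within these quotas so that no student who prefers the school to her assignment outscores a seat's holder on that seat's criterion.

\subsection{Lotteries}

A \textbf{fractional rule} gives each applicant $a\in A$ an admission probability $p_a(A)\in[0,1]$. It is non-wasteful if the probabilities sum to $\min\{q,|A|\}$, and substitutable if $p_a(A')\ge p_a(A)$ whenever $a\in A'\subseteq A$. It is scale invariant if rescaling leaves the probabilities unchanged. It is unanimous if, for $a,b\in A$ with $a\gg b$, $p_b(A)>0$ implies $p_a(A)=1$.

\begin{theorem}\label{thm:frac}
Suppose $\I$ is infinite. For every non-wasteful, substitutable, scale invariant, and unanimous fractional rule, there is a unique $r\in\mathbb R_+^{\T}$ with $\sum_t r^t=q$ that has the following property. At every pool $A$, the probabilities split as $p_a(A)=\sum_t p_a^t$, with $p_a^t\ge0$, so that
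\begin{enumerate}[label=(\roman*)]
\item $\sum_{a\in A}p_a^t\le r^t$ for every $t$; and
\item $p_b^t>0$ and $a^t>b^t$ imply $p_a(A)=1$, for all $a,b\in A$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:frac}. The conclusion has the form of the divisible reserve allocations of \citet{delacretaz}. With one seat and no ties, criterion $t$ gives probability $r^t$ to its top scorer, so the rule is a random dictatorship.

\section{Deriving the Precedence Order}\label{sec:order}

This section considers tie-free pools. A rule is \textbf{rank-based} if every bijection between two pools that preserves the ranking on each criterion carries the choice from one to the choice from the other. Such a rule is anonymous and scale invariant. It still need not be a precedence rule.

\begin{example}\label{ex:other}
There are three seats and two criteria. Admit the top two applicants on $t_1$. Give the last seat to the best remaining applicant on $t_2$ if she is among the top two on $t_2$, and otherwise to the third applicant on $t_1$. This rule is non-wasteful, unanimous, and rank-based. It is substitutable because, when someone else withdraws, the holder of the last seat either keeps it or moves into the top two on $t_1$. Its quotas are $(2,1)$.

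Let $t_1$ rank $a,b,c,d$ in this order. If $t_2$ ranks them $a,b,d,c$, the rule admits $\{a,b,c\}$, unlike the sequence $(t_1,t_1,t_2)$. If $t_2$ ranks them $b,d,a,c$, it admits $\{a,b,d\}$, unlike the sequences $(t_1,t_2,t_1)$ and $(t_2,t_1,t_1)$.
\end{example}

\begin{definition}
A choice rule satisfies \textbf{irrelevance of unused scores} if every pool $A$ has a map $g:C(A)\to\T$ such that the selected students are unchanged whenever the scores $b^{g(b)}$, for $b\in C(A)$, are kept and any of the other scores in $A$ are lowered.
\end{definition}

In words, the school can name one ground for each admission, and these grounds suffice to sustain its decision. The axiom does not restrict how many students are admitted on each ground.

\begin{theorem}\label{thm:order}
Suppose $|\I|\ge q+2$. A choice rule on tie-free pools is non-wasteful, unanimous, substitutable, and rank-based and satisfies irrelevance of unused scores if and only if it is a precedence rule. Its sequence is unique.
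\end{theorem}

The proof is in Appendix~\ref{app:order}. Exactly $|\T|^q$ rules therefore satisfy these axioms. They are the slot-specific rules of \citet{ks} in which each slot follows one criterion. When every student is eligible for every category and the categories have distinct criteria, the classify-and-rank rules of \citet{diy} are the precedence rules that process each criterion's seats consecutively.

\section{Conclusion}

Reserves are usually presented as one instrument among many for balancing admission criteria. When the criteria have no common scale, they are the only instrument that meets our desiderata. A designer who accepts the other requirements must either fix a scale on which the criteria can be traded off or divide the seats among them. In the second case, quotas and routing exhaust the design problem.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

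A reserve system is unanimous by Definition~\ref{def:reserve}(ii). For the converse, fix a rule $C$ satisfying all four axioms. We write $B+a$ and $B-b$ for adding and removing an applicant.

A vector is \textbf{fresh} for a set of applicants if it differs in every coordinate from each of their score vectors. Every nonempty open set contains fresh vectors. Whenever we choose a new score vector, we choose it fresh for all applicants used so far. The sets we form are then pools on either domain.

\subsection{Cohorts and Screening}

A \textbf{cohort} is a pool of size $q$. An \textbf{outsider} is a student who does not appear in it; there are at least two. A cohort $B$ \textbf{rejects} $a$ if $B+a$ is a pool of size $q+1$ and $C(B+a)=B$. It \textbf{screens} a vector $u$ if $u\ll a$ for some applicant $a$ that it rejects. The set of screened vectors is open and closed downward.

\begin{lemma}\label{lem:screen}
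Let $B$ be a cohort and $b\in B$.
\begin{enumerate}[label=(\roman*)]
\item If $B$ screens a fresh vector $u$, then $B$ rejects $(i,u)$ for every outsider $i$.
\item If $B+a$ is a pool of size $q+1$, then $C(B+a)$ screens every vector that $B$ screens, and every vector dominated by the applicant rejected from $B+a$.
\item If $B$ screens a fresh vector $u$ and student $i$ does not appear in $B-b$, then $B-b+(i,u)$ screens every $v\ll u$.
\item If $B$ screens a vector in each of the open sets $U_1,\ldots,U_h$, then there is an applicant $a$ with score in $\bigcup_\ell U_\ell$ such that $B-b+a$ is a cohort that screens a vector in each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $B$ rejects $a$, and let $a'\ll a$ be a different outsider with a fresh score. In $B+a+a'$, applicant $a$ is rejected by substitutability, and so $a'$ is rejected by unanimity. By consistency, $B$ rejects $a'$. This proves (i) unless $i$ is the student in the rejected applicant $a\gg u$. In that case apply the argument twice, passing through another outsider with a score between $u$ and $a$.

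(ii) The second claim holds by definition. For the first, let $B$ screen $u$. Choose a fresh $w\gg u$ that $B$ screens and a student $j$ outside $B+a$. By (i) and substitutability, $(j,w)$ is rejected from $B+a+(j,w)$. By consistency, the choice from this pool is $C(B+a)$, and $C(B+a)$ rejects $(j,w)$. Hence it screens $u$.

For the remaining parts, note that if $B$ rejects both $a$ and $a'$, and $B+a+a'$ is a pool, then $C(B+a+a')=B$. By substitutability,
\begin{equation}\label{eq:pair}
\text{the applicant rejected from } B-b+a+a' \text{ is } a \text{ or } a'.
\end{equation}

(iii) First let $i$ be an outsider. Take another outsider $j$ and a fresh $w$ with $v\ll w\ll u$. By (i), \eqref{eq:pair}, and unanimity, $B-b+(i,u)$ rejects $(j,w)$, so it screens $v$. If $i$ is the student in $b$, first replace $b$ by an outsider with a fresh screened score $w'\gg u$. By the first case, the new cohort screens $u$. Now replace that newcomer by $(i,u)$ and apply the first case again.

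(iv) Choose fresh screened vectors $u_\ell\in U_\ell$. We find inductively an applicant $a_\ell$, who is an outsider of $B$ with score among $u_1,\ldots,u_\ell$, such that $B-b+a_\ell$ screens every vector dominated by one of $u_1,\ldots,u_\ell$. Part (iii) gives $a_1$. Given $a_\ell$, let $a'$ be another outsider of $B$ with score $u_{\ell+1}$. By (i) and \eqref{eq:pair},
\[
C(B-b+a_\ell+a')=B-b+a_{\ell+1}\quad\text{for some }a_{\ell+1}\in\{a_\ell,a'\}.
\]
By (ii), this cohort screens everything that $B-b+a_\ell$ screens. It screens every $v\ll u_{\ell+1}$, by (ii) if $a'$ is rejected and by (iii) otherwise. Since each $U_\ell$ is open, $a=a_h$ has the required property.
\end{proof}

\subsection{The Quotas}

For $G\subseteq\T$, an applicant $b$ is \textbf{$G$-below} $u$ if $b^t<u^t$ for every $t\in G$. Let $m(G)$ be the largest number of members of $B$ who are $G$-below $u$, over all cohorts $B$ and all vectors $u$ that $B$ screens. Call a maximizing pair $(B,u)$ a \textbf{witness} for $G$, and call these $m(G)$ members \textbf{low}. Define
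\[
r(G)\coloneqq q-m(G),\qquad r^t\coloneqq r(\{t\}).
\]
Then $m(\varnothing)=q$, and $m(\T)=0$ by unanimity. A \textbf{chain} is a set of applicants totally ordered by $\gg$.

\begin{lemma}\label{lem:relabel}
For every nonempty $G$ and every set $S$ of $m(G)$ students, there is a witness for $G$ whose low members form a chain and are exactly the students in $S$.
\end{lemma}

\begin{proof}
Assume $m(G)\ge1$, start from any witness $(B,u)$, and keep $u$ fixed. We can \emph{bring in} any student $i$ who is not currently low, as follows. If $i$ is in the cohort, first replace her by an outsider with a screened score $w\gg u$. By Lemma~\ref{lem:screen}(iii), the cohort still screens $u$, and its low members are unchanged. Now add $i$ with a score that is $G$-below $u$ and dominates every low member, and apply $C$. By Lemma~\ref{lem:screen}(ii), the chosen cohort screens $u$. By the maximality of $m(G)$, the rejected applicant is low. By unanimity, she dominates no other low applicant. The result is again a witness.

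Do this $m(G)$ times. Every newcomer dominates all remaining original low members, so each step removes an original one. The low members now form a chain, and further steps preserve this property.

Call the present low members \emph{old}. As long as some student in $S$ is not low, bring her in. At each such step an old member remains, since otherwise the low members would be $m(G)$ students from $S$. Hence each step removes an old member, and the process ends with $S$ as the set of low students.
\end{proof}

\begin{lemma}\label{lem:complement}
For every $G\subseteq\T$, $m(G)+m(\T\setminus G)\le q$.
\end{lemma}

\begin{proof}
Write $G'=\T\setminus G$ and suppose $m(G)+m(G')\ge q+1$. Then $G$ and $G'$ are nonempty, and $m(G),m(G')\ge1$. By Lemma~\ref{lem:relabel}, there are a witness $(B,u)$ for $G$ with low chain $Y$, and a witness $(B',u')$ for $G'$ with a chain $X$ of $q+1-|Y|$ low members, such that no student appears in both $X$ and $Y$.

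Rescale $(B',u')$ one criterion at a time.
\begin{itemize}
\item For $t\in G$, take an open interval between $\max_{y\in Y}y^t$ and $u^t$ that contains no $t$-score of $B$. Compress all $t$-scores of $B'$, together with $u'^t$, into it.
\item For $t\in G'$, take an open interval between $\max_{x\in X}x^t$ and $u'^t$ that contains no $t$-score of $B'$. Stretch and shift so that it covers $u^t$ and all $t$-scores of $B$.
\end{itemize}
By scale invariance, $B'$ still screens $u'$. No member of $B'$ ties with a member of $B$, and
\[
x\ll u\ \text{ for all }x\in X,\qquad y\ll u'\ \text{ for all }y\in Y.
\]

List $X$ as $x_1\gg\cdots\gg x_h$, so that $|B\setminus Y|=h-1$. For $\ell=1,\ldots,h-1$, replace a remaining member of $B\setminus Y$ by $x_\ell$. If one of the remaining members is the same student as $x_\ell$, replace that one. By Lemma~\ref{lem:screen}(iii), each cohort in this sequence screens the score of the next member of $X$. By Lemma~\ref{lem:screen}(i), the last cohort rejects $x_h$. Thus the applicant rejected from $X\cup Y$ belongs to $X$.

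The same argument, starting from $(B',u')$ and inserting $Y$, shows that she belongs to $Y$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:subadd}
If $G$ and $H$ are disjoint, then $r(G\cup H)\le r(G)+r(H)$. Consequently, $\sum_t r^t\ge q$.
\end{lemma}

\begin{proof}
Choose open boxes $U_1,U_2,U_3\subseteq\mathbb R^{\T}$ whose projections on each criterion are disjoint and ordered as follows:
\[
\begin{array}{ll}
U_1>U_3>U_2 & \text{on } G,\\
U_2>U_1>U_3 & \text{on } H,\\
U_3>U_2>U_1 & \text{on } \T\setminus(G\cup H).
\end{array}
\]
Choose $q+1$ vectors in each box. Form a cohort with $q$ of these vectors. Add the others one at a time, each time giving the vector to an outsider and keeping the chosen cohort. Some vector from each box is rejected along the way. By Lemma~\ref{lem:screen}(ii), the final cohort screens a vector in each box.

Let $n_\ell$ be the number of its members with scores in $U_\ell$. Box $U_1$ lies below $U_2$ on $\T\setminus G$, so Lemma~\ref{lem:complement} gives $n_1\le m(\T\setminus G)\le r(G)$. Box $U_2$ lies below $U_3$ on $\T\setminus H$, so $n_2\le r(H)$. Box $U_3$ lies below $U_1$ on $G\cup H$, so $n_3\le q-r(G\cup H)$. Adding these bounds and using $n_1+n_2+n_3=q$ proves the first claim. The second follows from $r(\T)=q$.
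\end{proof}

\subsection{Concluding the Proof}

If $|A|\le q$, no one is rejected, and any routing within quotas that sum to $q$ will do. Fix a pool $A$ with $|A|>q$, and let $B=C(A)$. Let $c^t$ be the highest score on $t$ among the rejected applicants, and put $B_t=\{b\in B:b^t\ge c^t\}$.

\begin{lemma}\label{lem:hall}
For every nonempty $G\subseteq\T$, $\bigl|\bigcup_{t\in G}B_t\bigr|\ge\sum_{t\in G}r^t$.
\end{lemma}

\begin{proof}
Let $Z=B\setminus\bigcup_{t\in G}B_t$. For each $t\in G$, choose $\theta^t<c^t$ above every $t$-score in $Z$. Define the disjoint open sets
\begin{equation}\label{eq:special}
U_t=\{u:\ u^t>\theta^t,\text{ and }u^{t'}<\theta^{t'}\text{ for all }t'\in G\setminus\{t\}\},\qquad t\in G.
\end{equation}
By consistency, $B$ rejects every member of $A\setminus B$. It therefore screens a vector in each $U_t$.

Use Lemma~\ref{lem:screen}(iv) to replace the members of $B\setminus Z$ one at a time. We obtain a cohort $Z\cup X$, with $|X|=|B\setminus Z|$ and all scores of $X$ in $\bigcup_t U_t$, that screens some $u_t\in U_t$ for each $t\in G$. Every member of this cohort whose score is outside $U_t$ is $\{t\}$-below $u_t$. So at least $q-m(\{t\})=r^t$ members of $X$ have scores in $U_t$. Summing over $t\in G$ proves the claim.
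\end{proof}

Taking $G=\T$ gives $\sum_t r^t\le q$, so Lemma~\ref{lem:subadd} yields $\sum_t r^t=q$. By Lemma~\ref{lem:hall} and Hall's marriage theorem, there are disjoint subsets of the sets $B_t$ with sizes $r^t$. They partition $B$ and define the required routing.

For uniqueness, let $C$ also be a reserve system with quotas $\hat r$. If a cohort screens $u$, it rejects some $a\gg u$. At least $\hat r^t$ of its members then score at least $a^t>u^t$ on $t$. Hence $r^t\ge\hat r^t$ for every $t$. Both vectors sum to $q$, so they are equal. \qed

\section{Proof of Theorem~\ref{thm:mech}}\label{app:mech}

For a matching $\mu$, let $D_s(\mu)$ be the pool of students who weakly prefer $s$ to their assignments, with their scores at $s$. We identify students with the corresponding applicants. A matching is \textbf{stable} for $(C_s)_s$ if it is individually rational, $C_s(\mu^{-1}(s))=\mu^{-1}(s)$ for every $s$, and there are no $i$ and $s$ with $s\mathrel{P_i}\mu(i)$ and $i\in C_s(\mu^{-1}(s)+i)$.

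We use the following results of \citet{hm}, with the consistency condition of \citet{as}. Suppose the choice rules are substitutable and consistent, and select weakly more students from larger pools. Then DA is strategy-proof and yields the student-optimal stable matching, and the same students are matched in every stable matching. Non-wasteful substitutable rules satisfy these hypotheses.

Under DA based on such rules, the students who propose to $s$ are exactly $D_s(\mu)$. By substitutability and consistency, $\mu^{-1}(s)=C_s(D_s(\mu))$. The ``if'' direction follows.

Conversely, fix a mechanism with the five properties and a school $s$. Let $L$ be the pool of students who list $s$, and let $D=D_s(\mu)\subseteq L$. By locality, the set assigned to $s$ is a function $F(L,D)$, defined on the pairs that occur in some market. It is a subset of $D$ of size $\min\{q_s,|D|\}$. Every pair $(A,A)$ occurs, in a market where the members of $A$ list only $s$. The rule $C_s(A)\coloneqq F(A,A)$ is non-wasteful, unanimous, and scale invariant.

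\smallskip
\noindent\emph{Step 1: $F(L,D)=C_s(D)$.}
Let $(L,D)$ occur with outcome $\mu$, and assume $D\ne\varnothing$. Take $j\in L\setminus D$, and let $s'=\mu(j)$, which is a school. It suffices to show that $(L-j,D)$ occurs and that $F(L-j,D)=F(L,D)$.

Construct two markets in which the students in $L$ keep their scores at $s$. Each $\ell\in L\setminus D$ other than $j$ lists $\mu(\ell)$ and then $s$. Add new students who list only $s'$, until the set $E$ of students other than $j$ with first choice $s'$ has size $q_{s'}-1$. One student $i\in D$ lists $s$ and then $s'$, and the rest of $D$ list only $s$. At $s'$, every member of $E$ dominates $i$, who dominates $j$. In the first market, $j$ lists only $s'$. In the second, she lists $s'$ and then $s$.

In both markets, every member of $E$ gets $s'$. Otherwise $s'$ would be full and would admit $i$ or $j$, contradicting unanimity. Every other $\ell\in L\setminus D$, $\ell\neq j$, also gets her first choice, since the number of students who list it is at most its capacity. Thus $(L-j,D)$ occurs in the first market, whichever $i$ we choose.

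Choose $i\in F(L-j,D)$. In the first market, $i$ gets $s$, so $j$ gets $s'$ by non-wastefulness. By strategy-proofness, $j$ also gets $s'$ in the second market, where the pair is therefore $(L,D)$. There $s'$ is filled by $E+j$. Since $i$ dominates $j$ at $s'$, unanimity requires that $i$ get $s$. Hence $F(L-j,D)\subseteq F(L,D)$, and the two sets have the same size.

\smallskip
\noindent\emph{Step 2: $C_s$ is substitutable.}
Otherwise there are a pool $A$ and distinct $i,j\in A$ with $i\in C_s(A)$ and $i\notin C_s(A-j)$. Take $s'\ne s$ and a set $E$ of $q_{s'}-1$ new students who list only $s'$. Let $i$ list $s$ and then $s'$, let $j$ list $s'$ and then $s$, and let the rest of $A$ list only $s$. Give them scores at $s'$ as in Step~1.

If $j$ gets $s'$, then $D_s(\mu)=A-j$, so $i$ does not get $s$. Unanimity then places all of $E+i$ at $s'$ together with $j$, which exceeds capacity. If $j$ does not get $s'$, then $D_s(\mu)=A$ and $i$ gets $s$. Now $s'$ has a vacant seat that $j$ prefers, contradicting non-wastefulness.

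\smallskip
\noindent\emph{Step 3: The mechanism is DA.}
By Theorem~\ref{thm:main}, each $C_s$ is a reserve system. By Step~1 and consistency, the mechanism always selects a stable matching. The rest is the standard argument of \citet{ab}. If the mechanism differs from DA in some market, then some student $i$ prefers her DA school $s$ to her assignment. Let her list only $s$. The original DA matching is still stable, so she gets $s$ in every stable matching of the new market. This contradicts strategy-proofness. \qed

\section{Proof of Theorem~\ref{thm:frac}}\label{app:frac}

Write $p(Z;A)=\sum_{a\in Z}p_a(A)$, and call $a$ \textbf{rationed} in $A$ if $p_a(A)<1$. Suppose each member of a set $X$ of new applicants is dominated by some rationed member of $A$. In $A\cup X$, the rationed applicants remain rationed, so $X$ receives nothing. No probability in $A$ rises and the total remains $q$, so none changes. Substitutability then gives
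\begin{equation}\label{eq:protect}
p(Z;Z\cup X)\ge p(Z;A)\qquad\text{for every }Z\subseteq A.
\end{equation}

Let $m(G)$ be the supremum of $p(Z;A)$ over all pools $A$, rationed $a\in A$, and sets $Z\subseteq A$ of applicants who are $G$-below $a$. Put $r(G)=q-m(G)$ and $r^t=r(\{t\})$. As before, $m(\varnothing)=q$ and $m(\T)=0$.

\smallskip
\noindent\emph{Step 1: $m(G)+m(\T\setminus G)\le q$.}
Assume that both groups are nonempty. Take such a triple $(A,a,Z)$ for $G$ and a triple $(A',a',Z')$ for $\T\setminus G$. Add to $A$ a set $Y$ of $q$ new applicants who are $G$-below $a$ and dominate every member of $Z$. Applicant $a$ remains rationed. The members of $Z$ now receive nothing, since otherwise $Y$ would receive $q$ and the total would exceed $q$. The rest of $A$ receives no more than before, so $p(Y;A\cup Y)\ge p(Z;A)$. Add a set $Y'$ to $A'$ in the same way. Choose the students of $Y$ and $Y'$ to be distinct and outside both original pools.

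Rescale $A'\cup Y'$ as in Lemma~\ref{lem:complement}, so that $a$ dominates every member of $Y'$ and $a'$ dominates every member of $Y$. Applying \eqref{eq:protect} to each of the two enlarged pools gives
\[
p(Z;A)+p(Z';A')\le p(Y;Y\cup Y')+p(Y';Y\cup Y')\le q.
\]

\smallskip
\noindent\emph{Step 2: $\sum_t r^t\ge q$.}
Take a pool with $q+1$ applicants in each of the three boxes of Lemma~\ref{lem:subadd}. Each box contains a rationed applicant. The bounds in that lemma therefore hold with $n_\ell$ equal to the total probability in box $U_\ell$. Thus $r$ is subadditive on disjoint sets, and $r(\T)=q$.

\smallskip
\noindent\emph{Step 3: The split.}
Let $|A|>q$, let $c^t$ be the highest $t$-score of a rationed applicant, and put $B_t=\{b\in A:b^t\ge c^t\}$. For nonempty $G$, let $Z=A\setminus\bigcup_{t\in G}B_t$. Choose $\theta^t<c^t$ above every $t$-score in $Z$, and define $U_t$ by \eqref{eq:special}. For each $t\in G$, take a set $X_t$ of $q+1$ new applicants with scores in $U_t$, each dominated by a rationed applicant whose $t$-score is $c^t$. Let $X=\bigcup_{t\in G}X_t$.

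In $Z\cup X$, each $X_t$ has a rationed member, and everyone outside $X_t$ is $\{t\}$-below her. Hence $p(X_t;Z\cup X)\ge r^t$. By \eqref{eq:protect},
\[
p\Bigl(\bigcup_{t\in G}B_t;A\Bigr)=q-p(Z;A)\ge q-p(Z;Z\cup X)\ge\sum_{t\in G}r^t.
\]
With $G=\T$ and Step~2, this gives $\sum_t r^t=q$. By the max-flow min-cut theorem, each criterion $t$ can send $r^t$ units to members of $B_t$ so that each applicant $a$ receives at most $p_a(A)$. The totals agree, so she receives exactly $p_a(A)$. This is the required split. If $|A|\le q$, no one is rationed, and $p_a^t=r^t/q$ will do.

Finally, if $\hat r$ also has the stated property, applicants who are $\{t\}$-below a rationed applicant receive nothing through $t$. Hence $m(\{t\})\le q-\hat r^t$ for every $t$. Both vectors sum to $q$, so $\hat r=r$. \qed

\section{Proof of Theorem~\ref{thm:order}}\label{app:order}

A precedence rule is clearly non-wasteful, unanimous, and rank-based. If $A'\subseteq A$, induction shows that the applicants remaining in $A'$ after $\ell$ seats also remain in $A$ after $\ell$ seats. This gives substitutability. Let $g(b)$ be the criterion of the seat that admits $b$. Lowering the other scores leaves each successive pick unchanged.

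Conversely, let $C$ satisfy the axioms, and let $r$ be its quotas from Theorem~\ref{thm:main}. Call a map $g$ as in irrelevance of unused scores a \textbf{certificate}. A \textbf{seat} is a pair $(t,h)$ with $1\le h\le r^t$.

\smallskip
\noindent\emph{Step 1: Certificates are routings.}
Let $|A|>q$, and let $g$ be a certificate. Lower every unused score of every selected applicant below all scores of the rejected applicants. The selection is unchanged, and the only possible routing is now $g$. Thus $g$ assigns exactly $r^t$ applicants to $t$, and each of them outranks every rejected applicant on $t$. The $h$-th highest of them on $t$ is the \textbf{holder} of seat $(t,h)$.

\smallskip
\noindent\emph{Step 2: Test pools.}
Let $\Sigma$ be a set of two or three seats with distinct criteria. A \textbf{test pool} for $\Sigma$ has $q+2$ applicants:
\begin{itemize}
\item an applicant $j$, who stands for every seat in $\Sigma$;
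\item one specialist for each seat outside $\Sigma$;
\item a runner-up $w_t$ for each criterion $t$ appearing in $\Sigma$;
\item a guard $z$.
\end{itemize}
Each criterion $t$ ranks first the applicants who stand for $(t,1),\ldots,(t,r^t)$, in this order. It then ranks $w_t$, if present, and then $z$. The other applicants follow in any order.

By Theorem~\ref{thm:main}, the top $r^t$ applicants on each $t$ are selected. If $w_t$ is rejected, the seats of $t$ must be held by the $r^t$ applicants above her, including $j$. So at most one runner-up is rejected. Since two applicants are rejected, they are $z$ and exactly one runner-up $w_t$. Under any certificate, $j$ then holds the seat in $\Sigma$ that belongs to $t$. We say that this seat \textbf{wins} $\Sigma$.

By Step~1, all scores below $z$ are unused, so they can be lowered into any order without changing the selection. Since $C$ is rank-based, the winner depends only on $\Sigma$. By consistency, deleting the guard does not change the selection either.

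Define a tournament $\triangleright$ on the seats. Let $(t,h)\triangleright(t,h')$ if $h<h'$. For seats $e,e'$ with distinct criteria, let $e\triangleright e'$ if $e$ wins $\{e,e'\}$.

\smallskip
\noindent\emph{Step 3: If the holder of $e$ outranks the holder of $e'$ on the criterion of $e'$, then $e\triangleright e'$.}
Here the pool is any pool with more than $q$ applicants, with any certificate. The claim is immediate if the two seats share a criterion. Otherwise, write $e=(t,h)$ and $e'=(t',h')$, let $j$ hold $e$, and fix a rejected applicant $w$.

Lower unused scores so that each criterion ranks its own holders above everyone else, except that $j$ stands immediately above the holder of $e'$ on $t'$. On $t$, let $w$ come immediately after the holders. Then delete the other rejected applicants. Neither operation changes the selection. The result is a test pool for $\{e,e'\}$ without its guard, in which $w_t=w$ and $w_{t'}$ is the lowest holder of $t'$. Since $w$ is rejected, $e$ wins.

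\smallskip
\noindent\emph{Step 4: $\triangleright$ is transitive.}
It suffices to rule out cycles on three seats. There is none within a single criterion. Suppose the three seats have distinct criteria, and let $e$ win their test pool. Then $j$ holds $e$. For each of the other two seats $(t',h')$, only $h'-1$ applicants outrank $j$ on $t'$, so $j$ outranks its holder. By Step~3, $e$ precedes both other seats.

For cycles with exactly two seats of one criterion $t$, it suffices to show that $(t,h+1)\triangleright e'$ implies $(t,h)\triangleright e'$, where $e'$ belongs to a criterion $t'\ne t$. Take a test pool for $\{(t,h+1),e'\}$ without its guard. In it, $w_t$ is rejected and $w_{t'}$ is selected. Add an applicant $w$ immediately below $w_t$ on $t$ and last on every other criterion. Since $w\ll w_t$, both are rejected, and the selection is unchanged. Now delete the specialist for $(t,1)$. By substitutability, $w_{t'}$ is still selected. The resulting pool is a test pool for $\{(t,h),e'\}$ without its guard, with $w$ as the runner-up for $t$. Hence $(t,h)$ wins.

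\smallskip
\noindent\emph{Step 5: The sequence.}
List the seats as $e_1\triangleright\cdots\triangleright e_q$, and let $t_\ell$ be the criterion of $e_\ell$. Consider a pool with more than $q$ applicants. Anyone who outranks the holder of $e_\ell$ on $t_\ell$ is selected, by Step~1, and holds an earlier seat, by Step~3. The holder of $e_\ell$ is therefore the best applicant on $t_\ell$ among those who do not hold $e_1,\ldots,e_{\ell-1}$. Thus $C$ is the precedence rule with sequence $(t_1,\ldots,t_q)$.

For uniqueness, note that the multiplicities in any sequence representing $C$ are the unique quotas of $C$. Label the $h$-th occurrence of $t$ in the sequence by $(t,h)$. In the test pool for two seats, the precedence rule admits $j$ through the earlier one, so that seat wins. The sequence must therefore follow $\triangleright$. \qed

\end{document}
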